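\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Suita inequality from H\"ormander's estimate]{A short proof of the generalized higher dimensional Suita inequality from H\"ormander's estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\l ocki and Zwonek proved that the higher order Bergman kernels of the rescaled sublevel sets of the pluricomplex Green function are monotone and converge to the kernel of the Azukawa indicatrix. We prove this for all pseudoconvex domains using no $L^2$ theory beyond H\"ormander's estimate with a smooth weight. The main step is an inequality between minimal extensions for the weights $(1-|t|^2)^{p-1}$ and $(1-|t|^2)^p$. Its proof takes a few lines, and it also yields the Ohsawa--Takegoshi theorem with the optimal constant.
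\end{abstract}
\maketitle

\section{Introduction}
For an open set $V\subset\CC^n$ let $L_h^2(V)$ be the space of holomorphic functions $f$ on $V$ with $\|f\|_V^2:=\int_V|f|^2<\infty$. All integrals are taken with respect to the Lebesgue measure. \textit{The Bergman kernel} of $V$ is
\begin{equation*}
K_V(w):=\sup\{|f(w)|^2:f\in L_h^2(V),\ \|f\|_V\leq1\},\quad w\in V.
\end{equation*}

Let $D\subset\CC^n$ be a domain containing $0$. \textit{The pluricomplex Green function} $G$ with pole at $0$ is the supremum of the negative plurisubharmonic functions on $D$ bounded above by $\log|z|+O(1)$ near $0$. It is negative and plurisubharmonic (we allow $G\equiv-\infty$), and $G(z)\leq\log(|z|/r)$ on any ball $\{|z|<r\}\subset D$, see \cite{Kli 1991}. \textit{The Azukawa pseudometric} and \textit{indicatrix} at $0$ are given by
\begin{equation*}
\log A_D(0;z):=\limsup_{t\to0}\big(G(tz)-\log|t|\big),\quad
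I_D(0):=\{z\in\CC^n:A_D(0;z)<1\}.
\end{equation*}

For pseudoconvex $D$ the higher dimensional Suita inequality of \cite{Blo-Zwo 2015} reads $K_D(0)\geq K_{I_D(0)}(0)$. In \cite{Blo-Zwo 2020} B\l ocki and Zwonek extended it to kernels of higher order. They showed that these kernels are monotone along the sets $e^{-a}\{G<a\}$, which join $I_D(0)$ to $D$, and continuous at $a=-\infty$. Our purpose is a simpler proof of this result (Theorem~\ref{theorem:main}).

The original proof combines the Donnelly--Fefferman estimate for a singular weight, the tensor power trick, approximation by hyperconvex domains and the regularity of the Azukawa metric from \cite{Zwo 2000}. Xu and Zhou \cite{Xu-Zhou 2022} recovered the monotonicity from the concavity of minimal $L^2$ integrals. The work closest to this note is that of Bao, Guan and Sun \cite{Bao-Guan-Sun 2025}, who deduce it from the variation of Bergman kernels attached to linear functionals. There the difficulty is passed to the extension theorem of \cite{Ohs-Tak 1987} with the optimal constant. That constant was obtained in \cite{Blo 2013} and \cite{Guan-Zhou 2015} from twisted estimates with weights solving differential equations, and in \cite{Ber-Lem 2016} from Berndtsson's theorem on the curvature of direct images.

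In Section~\ref{section:extension} we remove this difficulty. H\"ormander's estimate, applied to one explicit function, shows that a certain sequence of minimal norms is non-decreasing (Proposition~\ref{proposition:chain}). The optimal extension theorem is the comparison of its first term with its limit. This proposition is the new ingredient of the note.

In Section~\ref{section:kernels} we derive the theorem, following the scheme of \cite{Bao-Guan-Sun 2025}. We treat the indicatrix as one of the fibers of a pseudoconvex set, so that a single use of the maximum principle covers all $a\in[-\infty,0]$. The Green function is never approximated and never used as a weight, and no regularity of the Azukawa metric is needed. Apart from H\"ormander's estimate we use only textbook facts on plurisubharmonic functions and pseudoconvexity.

\section{Extension from a fiber with the optimal constant}\label{section:extension}
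Points of $\CC\times\CC^n$ are written $(t,z)$, and $\Omega_t:=\{z:(t,z)\in\Omega\}$ is the fiber of a set $\Omega$ over $t$. An open set is called pseudoconvex if all its components are. We denote the unit disc by $\DD$ and put
\begin{equation*}
\rho:=1-|t|^2.
\end{equation*}

We need H\"ormander's estimate in its usual form (see \cite{Hor 1965}, \cite{Dem 1982} or \cite{Blo 2014}). Let $U$ be a pseudoconvex open set, $\Phi$ a smooth strictly plurisubharmonic function on $U$, and $\alpha$ a smooth $\bar\partial$-closed $(0,1)$-form on $U$. Then the equation $\bar\partial u=\alpha$ has a smooth solution with
\begin{equation}\label{equation:hormander}
\int_U|u|^2e^{-\Phi}\leq\int_U|\alpha|^2_{i\partial\bar\partial\Phi}\,e^{-\Phi}.
\end{equation}
Here $|\alpha|^2_{i\partial\bar\partial\Phi}=\sum\Phi^{j\bar l}\bar\alpha_j\alpha_l$, where $(\Phi^{j\bar l})$ is the inverse transpose of the complex Hessian of $\Phi$. If the right side is infinite, the assertion is just the solvability of the equation (\cite{Hor 1990}, Section 4.2).

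\begin{proposition}\label{proposition:chain}
Let $U\Subset\DD\times\CC^n$ be a pseudoconvex open set and let $\tilde g\in L_h^2(U)$. For $p=0,1,2,\ldots$ put
\begin{equation*}
m_p:=\min\Big\{\int_U|F|^2\rho^p:F\in L_h^2(U),\ F=\tilde g\text{ on }U\cap\{t=0\}\Big\}.
\end{equation*}
Then $m_0\leq2m_1\leq3m_2\leq\ldots$
\end{proposition}

\begin{proof}
The competing functions form a non-empty closed affine subspace of $L_h^2(U)$, and $\rho$ is bounded away from $0$ on $U$. So the minima are attained. Fix $p\geq1$, let $F$ realize $m_p$ and put $J:=\int_U|F|^2\rho^{p-1}$. Clearly $J\geq m_{p-1}$.

For every $h\in L_h^2(U)$ the function $F+th$ also competes, so $\int_UF\,\overline{th}\,\rho^p=0$. In other words, with
\begin{equation*}
v:=\frac{\bar tF}{\rho},\qquad\phi:=-(p+1)\log\rho,
\end{equation*}
the function $v$ is orthogonal to $L_h^2(U)$ in $L^2(U,e^{-\phi})$. We have
\begin{equation*}
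\bar\partial v=\frac{F}{\rho^2}\,d\bar t,\qquad\phi_{t\bar t}=\frac{p+1}{\rho^2}.
\end{equation*}
Hence (\ref{equation:hormander}) with $\Phi=\phi+\varepsilon|z|^2$, $\varepsilon>0$, gives $u$ such that $\bar\partial u=\bar\partial v$ and
\begin{equation*}
\int_U|u|^2e^{-\phi-\varepsilon|z|^2}\leq\int_U\frac{|F|^2}{\rho^4}\cdot\frac{\rho^2}{p+1}\cdot\rho^{p+1}=\frac{J}{p+1}.
\end{equation*}
Since $u-v\in L_h^2(U)$, orthogonality implies $\int_U|v|^2e^{-\phi}\leq\int_U|u|^2e^{-\phi}$. As $U$ is bounded, we may let $\varepsilon\to0$. Using $|t|^2=1-\rho$ we get
\begin{equation*}
J-m_p=\int_U|t|^2|F|^2\rho^{p-1}=\int_U|v|^2e^{-\phi}\leq\frac{J}{p+1}.
\end{equation*}
Therefore $pm_{p-1}\leq pJ\leq(p+1)m_p$.
\end{proof}

Letting $p\to\infty$ we recover the following case of the optimal extension theorem of \cite{Blo 2013} and \cite{Guan-Zhou 2015}.

\begin{theorem}\label{theorem:extension}
Let $\Omega\subset\DD\times\CC^n$ be a pseudoconvex open set and let $g\in L_h^2(\Omega_0)$. Then there is $F\in L_h^2(\Omega)$ with $F(0,\cdot)=g$ and $\|F\|_\Omega^2\leq\pi\|g\|_{\Omega_0}^2$.
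\end{theorem}

\begin{proof}
It is classical that $g$ has some holomorphic extension $\tilde g$ to $\Omega$, with no estimate. Indeed, $\Omega\cap\{t=0\}$ and $\Omega\cap\{z\notin\Omega_0\}$ are disjoint and closed in $\Omega$. Take $\chi\in C^\infty(\Omega)$ equal to $1$ near the first set and to $0$ near the second, solve $\bar\partial u=t^{-1}g\,\bar\partial\chi$, and put $\tilde g:=\chi g-tu$.

Let $U\Subset\Omega$ be pseudoconvex. Choose a continuous $\theta:\Omega\to[0,1]$ with compact support and $\theta=1$ on $U$. The function $q(t):=\int_{\Omega_t}\theta|\tilde g|^2$ is bounded and continuous on $\DD$, and $q(0)\leq\|g\|^2_{\Omega_0}$. The densities $(p+1)\rho^p$ on $\DD$ have mass $\pi$ and concentrate at $0$. So by Proposition~\ref{proposition:chain}
\begin{equation*}
m_0\leq(p+1)m_p\leq(p+1)\int_\DD q\rho^p\longrightarrow\pi q(0),\quad p\to\infty.
\end{equation*}
Thus on $U$ there is an extension with squared norm at most $\pi\|g\|^2_{\Omega_0}$. Exhaust $\Omega$ by such sets $U$ and apply Montel's theorem and Fatou's lemma.
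\end{proof}

\begin{remark}
Two known ideas stand behind this section. Multiplying a minimizer by a function, so that it becomes orthogonal to holomorphic functions for another weight, comes from \cite{Ber-Cha 2000}. It was applied to minimal solutions of the $\bar\partial$-equation in the extension proofs of \cite{Chen 2011} and \cite{Blo 2013}. Comparing minimal extensions for weights that concentrate on the fiber is the strategy of \cite{Ber-Lem 2016}. There the monotonicity comes from a curvature theorem, while here consecutive weights are compared directly.
\end{remark}

\section{Higher order Bergman kernels of the sublevel sets}\label{section:kernels}
Let $H(z)=\sum_{|\alpha|=k}a_\alpha z^\alpha$ be a homogeneous polynomial of degree $k$ and put $P_H(f):=\sum_{|\alpha|=k}a_\alpha\partial^\alpha f$. For an open set $V\subset\CC^n$ containing $0$, \textit{the higher order Bergman kernel} of \cite{Blo-Zwo 2020} is
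\begin{multline*}
K_V^H(0):=\sup\{|P_H(f)(0)|^2:f\in L_h^2(V),\ \|f\|_V\leq1,\\
\partial^\alpha f(0)=0\text{ for }|\alpha|<k\}.
\end{multline*}
For $H(z)=(X_1z_1+\ldots+X_nz_n)^k$, $X\in\CC^n$, it is denoted by $K_V^{(k)}(0;X)$.

The next proposition is a weak form of the variation theorem for Bergman kernels (\cite{Mai-Yam 2004}, \cite{Ber 2006}, and \cite{Bao-Guan 2022} for functionals). The way it is deduced from Theorem~\ref{theorem:extension} is due to Guan and Zhou \cite{Guan-Zhou 2015}.

\begin{proposition}\label{proposition:variation}
Let $\Omega\subset\CC\times\CC^n$ be a pseudoconvex open set containing $\CC\times\{0\}$. Let $\xi_t(f)=\sum_{|\alpha|\leq k}b_\alpha(t)\partial^\alpha f(0)$, where the $b_\alpha$ are polynomials in $t$. Then
\begin{equation*}
\kappa(t):=\sup\{|\xi_t(f)|^2:f\in L_h^2(\Omega_t),\ \|f\|_{\Omega_t}\leq1\}
\end{equation*}
is subharmonic on $\CC$. Moreover, $t\mapsto K^H_{\Omega_t}(0)$ is upper semicontinuous.
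\end{proposition}

\begin{proof}
Both functions are finite by the Cauchy estimates. Let $t_\nu\to t$ and let $f_\nu\in L_h^2(\Omega_{t_\nu})$ have norm at most $1$. Since $\Omega$ is open, each compact subset of $\Omega_t$ lies in $\Omega_{t_\nu}$ for large $\nu$. By Montel's theorem and Fatou's lemma, a subsequence of $(f_\nu)$ converges locally uniformly on $\Omega_t$ to some $f$ with $\|f\|_{\Omega_t}\leq1$. All derivatives at $0$ converge too. Taking almost extremal $f_\nu$, we see that both functions are upper semicontinuous.

Now fix $t\in\CC$, $r>0$ and $g\in L_h^2(\Omega_t)$ with $\|g\|_{\Omega_t}\leq1$. Theorem~\ref{theorem:extension}, applied to $\{(s,z)\in\DD\times\CC^n:z\in\Omega_{t+rs}\}$, gives an extension $F$ of $g$ such that $N(s):=\|F(s,\cdot)\|_{\Omega_{t+rs}}$ satisfies $\int_\DD N^2\leq\pi$. The function $h(s):=\xi_{t+rs}(F(s,\cdot))$ is holomorphic on $\DD$, and $|h(s)|\leq\kappa(t+rs)^{1/2}N(s)$ for almost all $s$. By the mean value and Cauchy--Schwarz inequalities,
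\begin{equation*}
|\xi_t(g)|^2=|h(0)|^2\leq\Big(\frac1\pi\int_\DD|h|\Big)^2\leq\frac1\pi\int_{s\in\DD}\kappa(t+rs).
\end{equation*}
Taking the supremum over $g$ we obtain the sub-mean value inequality for $\kappa$.
\end{proof}

Put $D_a:=e^{-a}\{G<a\}$ for $-\infty<a\leq0$ and $D_{-\infty}:=I_D(0)$, so that $D_0=D$. We can now prove the theorem of B\l ocki and Zwonek.

\begin{theorem}\label{theorem:main}
Let $D\subset\CC^n$ be a pseudoconvex domain with $0\in D$, and let $H$ be a homogeneous polynomial of degree $k$. Then $a\mapsto K^H_{D_a}(0)$ is non-decreasing on $[-\infty,0]$ and continuous at $-\infty$. Consequently, $K^H_{I_D(0)}(0)\leq K^H_D(0)$, and $K^{(k)}_{I_D(0)}(0;X)\leq K^{(k)}_D(0;X)$ for all $X\in\CC^n$.
\end{theorem}

\begin{proof}
We first place all the sets $D_a$ in one pseudoconvex family. For finite $a$ this is the idea of Lempert's proof of the Suita conjecture (see \cite{Ber-Lem 2016}). The open set $Y:=\{(t,z)\in\CC\times\CC^n:tz\in D\}$ is pseudoconvex and contains the hyperplane $\{t=0\}$. The function
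\begin{equation*}
\psi(t,z):=G(tz)-\log|t|
\end{equation*}
is plurisubharmonic on $Y\setminus\{t=0\}$. If $\{|z|<r\}\subset D$, then $\psi\leq\log(|z|/r)$ where $|tz|<r$. So $\psi$ is locally bounded above near the hyperplane and extends to a plurisubharmonic function on $Y$. For fixed $z$ the function $\psi(\cdot,z)$ is subharmonic or identically $-\infty$ near $0$. Its value at $0$ therefore equals its upper limit there, that is, $\psi(0,z)=\log A_D(0;z)$.

It follows that $\Omega:=\{\psi<0\}\subset Y$ is a pseudoconvex open set containing $\CC\times\{0\}$, with fibers $\Omega_0=I_D(0)$ and $\Omega_t=t^{-1}\{G<\log|t|\}$ for $t\neq0$. With the convention $e^{-\infty}=0$ we have
\begin{equation}\label{equation:fibers}
\Omega_{e^a}=D_a\ \ (-\infty\leq a\leq0),\qquad\Omega_{\omega t}=\omega^{-1}\Omega_t\ \ (|\omega|=1,\ t\neq0).
\end{equation}

Fix $-\infty\leq a<b\leq0$. As in \cite{Bao-Guan-Sun 2025}, we trade the vanishing conditions in $K^H_{D_b}(0)$ for lower order terms. Let $\Pi$ be the orthogonal projection of $L_h^2(D_b)$ onto the common kernel of the functionals $f\mapsto\partial^\alpha f(0)$, $|\alpha|<k$. The functional $f\mapsto P_H(\Pi f)(0)$ has squared norm $K^H_{D_b}(0)$. Its difference with $f\mapsto P_H(f)(0)$ vanishes on that common kernel, so it is a linear combination of those finitely many functionals:
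\begin{equation*}
P_H(\Pi f)(0)=P_H(f)(0)+\sum_{|\alpha|<k}c_\alpha\partial^\alpha f(0),\quad f\in L_h^2(D_b).
\end{equation*}
Define
\begin{equation*}
\xi_t(f):=P_H(f)(0)+\sum_{|\alpha|<k}c_\alpha\,(e^{-b}t)^{k-|\alpha|}\,\partial^\alpha f(0),
\end{equation*}
and let $\kappa$ be the subharmonic function given by Proposition~\ref{proposition:variation}. By construction $\kappa(e^b)=K^H_{D_b}(0)$. Also $K^H_{\Omega_t}(0)\leq\kappa(t)$ for every $t$, because $\xi_t(f)=P_H(f)(0)$ whenever the derivatives of $f$ of order less than $k$ vanish at $0$.

For $|\omega|=1$ and $t\neq0$, the map $f\mapsto f(\omega\,\cdot)$ is an isometry of $L_h^2(\Omega_t)$ onto $L_h^2(\Omega_{\omega t})$ by (\ref{equation:fibers}), and $\xi_{\omega t}(f(\omega\,\cdot))=\omega^k\xi_t(f)$. Hence $\kappa$ is constant on the circle $|t|=e^b$, and the maximum principle gives
\begin{equation*}
K^H_{D_a}(0)\leq\kappa(e^a)\leq\kappa(e^b)=K^H_{D_b}(0).
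\end{equation*}
This is the monotonicity on $[-\infty,0]$. Together with the upper semicontinuity of $K^H_{\Omega_t}(0)$ at $t=0$ it yields
\begin{equation*}
K^H_{D_{-\infty}}(0)\leq\lim_{a\to-\infty}K^H_{D_a}(0)\leq K^H_{\Omega_0}(0)=K^H_{D_{-\infty}}(0),
\end{equation*}
which is the continuity at $-\infty$. The last two assertions are the case $a=-\infty$, $b=0$.
\end{proof}

\end{document}
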